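# On nonlinear electromagnetic constitutive laws that define almost-complex structures or light cones

Claude

*Autonomous unpublished manuscript*

All electromagnetic constitutive laws, linear or not, whose differentials define almost-complex structures on the space of 2-forms are determined. They correspond bijectively to certain complex threefolds, among which the linear laws are planes and the Born–Infeld law is a quadric. It is then shown that a nonlinear law can propagate two polarizations on a single light cone without defining such a structure, and all laws of that kind are found. They arise from the conformal geometry of the space of 2-forms, and those with a Maxwellian weak-field limit form a seven-parameter family. Neither a Lagrangian nor Lorentz invariance is assumed.

## 1 Introduction

In pre-metric electromagnetism [1], the field equations are

$$dF=0,\qquad dH=j,\qquad H=K(F),\tag{1.1}$$

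and any geometry that spacetime is to have must be extracted from the constitutive law $K$. In the vacuum, $K$ is the Hodge operator $*$ of a Lorentzian metric, and $*^2=-1$ on 2-forms.

Delphenich [2] gave necessary and sufficient conditions for a *linear* law to satisfy $K^2=-\lambda^2$, and found an 18-parameter family (see also [3]). He had earlier suggested studying nonlinear laws whose differentials are multiples of complex structures [4]. That problem is no longer one of matrix algebra, since it is a system of partial differential equations for $K$.

The interest of this *closure relation* lies in its connection with light cones. For linear laws without a skewon part, a single Lorentzian light cone forces $K$ to be a multiple of a Hodge operator plus an axion term [5, 6]. For Lorentz-invariant nonlinear Lagrangians, Obukhov and Rubilar [7] showed that the absence of birefringence is equivalent to closure of the trace-free part of $dK$. They also noted that the equivalence fails for asymmetric tensors. The non-birefringent Lagrangians of that class were found by Boillat and Plebański [8], and the list was completed by Russo and Townsend [9]. Laws that need not have a Lagrangian were studied by Perlick [10] from the standpoint of hyperbolicity. To our knowledge, neither closure nor the absence of birefringence has been solved for general nonlinear laws.

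We obtain two results for arbitrary $C^1$ laws.

- Theorem 1 gives the general solution of the nonlinear closure relation. It depends on four holomorphic functions of three variables, and it contains the laws of [2] as its linear case.
- Theorem 2 determines all non-Lagrangian laws that propagate two polarizations on a single light cone. They include nonlinear deformations of Maxwell's theory other than that of Born and Infeld.

Sections 2 and 3 fix the notation and definitions. Section 4 collects the facts about linear laws that we need. The two theorems are derived in Sections 5 and 6, and Section 7 gives examples. We close with a discussion of their scope.

## 2 Poincaré duality

We work at one point of spacetime. Let $V$ be the cotangent space, let $\Lambda=\Lambda^2V$, and choose a volume element. Poincaré duality then amounts to a scalar product $\eta$ of signature $(3,3)$ on $\Lambda$:

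$$F\wedge G=(F\cdot G)\,\mathrm{vol},\qquad \eta(F,G)=F\cdot G .\tag{2.1}$$

We write $\dagger$ for the adjoint and $\nabla$ for the gradient. Symmetric forms are identified with self-adjoint maps, and scalars with multiples of the identity. Everything is extended complex-multilinearly to $\Lambda_{\mathbb C}$.

A *Möbius transformation* of $\Lambda_{\mathbb C}$ is a composition of translations, linear maps $C$ for which $C^\dagger C$ is a non-zero scalar, and the inversion $Z\mapsto Z/(Z\cdot Z)$. By Liouville's theorem, every local conformal map of a flat space of dimension at least three is a Möbius transformation. The classical proof [11] applies unchanged to holomorphic maps.

## 3 Nonlinear pre-metric electromagnetism

A *law* is a $C^1$ map $K:U\to\Lambda$, where $U\subset\Lambda$ is open and connected. Its differential $\kappa=dK$ is the linear law that governs small disturbances of the background $F$. Put

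$$M(x,y)=\kappa x\cdot y+x\cdot\kappa y,\qquad A(x,y)=\kappa x\cdot y-x\cdot\kappa y .\tag{3.1}$$

The form $A$ is the skewon part. It vanishes identically iff $K$ is locally a gradient, in which case we call $K$ *Lagrangian*.

We call $K$ *almost-complex* if there are real functions $\alpha$ and $\lambda>0$ on $U$ with

$$(\kappa-\alpha)^2=-\lambda^2 .\tag{3.2}$$

The condition of [2] is the case $\alpha=0$, and (3.2) is the one considered in [7].

The plane waves with covector $q\ne0$ have the amplitudes

$$\{f\in\Lambda:\ q\wedge f=0,\ q\wedge\kappa f=0\}.\tag{3.3}$$

We call $\kappa$ *non-birefringent* if there is a Lorentzian form $g$ on $V$ such that (3.3) has dimension two when $g(q,q)=0$ and dimension zero otherwise. A law is non-birefringent if $\kappa$ is so at each $F\in U$. The cone may depend on $F$.

Both conditions will turn out to be elliptic in the following sense. The argument is a standard one for differential inclusions (cf. [12]).

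**Lemma 1.** *Let $\Sigma\subset\mathrm{End}\,\Lambda$ be a real-analytic submanifold with no tangent vector of rank one. Then any law with $\kappa\in\Sigma$ everywhere is real-analytic.*

*Proof.* Choose an auxiliary Euclidean structure, and let $\Pi(\kappa)$ be the orthogonal projection onto the normal space of $\Sigma$ at $\kappa$. Fix $F_0$ and put $\Pi_0=\Pi(\kappa(F_0))$. By hypothesis $|\Pi_0(u\otimes\xi)|\ge c|u||\xi|$ with $c>0$. Plancherel's theorem then gives $\|dv\|_2\le c^{-1}\|\Pi_0dv\|_2$ for compactly supported $v$.

On a small ball about $F_0$, the difference quotients $v$ of $K$ satisfy $|\Pi_0dv|\le\epsilon|dv|$, with $\epsilon$ as small as we like. Inserting a cut-off and absorbing the small term bounds $dv$ locally in $L^2$. Hence $K\in W^{2,2}_{\rm loc}$.

Each $v=\partial_iK$ now satisfies $\Pi(\kappa)dv=0$, and so $\operatorname{div}(\Pi(\kappa)dv)=0$. This linear system has continuous coefficients and satisfies the Legendre–Hadamard condition, so $v$ is Hölder continuous. The coefficients are then Hölder continuous, and therefore so is $dv$ [13, Ch. 5]. Thus $K$ is a $C^2$ solution, with Hölder second derivatives, of the analytic quasi-linear elliptic system $\sum_i\big(\Pi(dK)\,\partial_idK\big)e_i=0$. Such solutions are analytic [14]. ∎

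## 4 Non-birefringent linear constitutive laws

For a bilinear form $Q$ on $V$, not necessarily symmetric, put

$$\Lambda^2Q(a\wedge a',d\wedge d')=Q(a,d)Q(a',d')-Q(a,d')Q(a',d).$$

The laws that are built from $\Lambda^2Q$ are the *Q-media* of Lindell and collaborators, which are known to be non-birefringent [15]. We need the converse as a tool. For $A=0$ it is contained in [5, 6].

**Lemma 2.** *A linear law $\kappa$ is non-birefringent iff $\kappa=\alpha+R$, where*

$$f'\cdot Rf=c\,\Lambda^2Q(f',f),\tag{4.1}$$

*$\alpha$ and $c\neq0$ are real, and $Q$ is non-degenerate with Lorentzian symmetric part $g$.*

*Proof.* Put $E_q(a',a)=(q\wedge a')\cdot\kappa(q\wedge a)$. Both kernels of $E_q$ contain $q$, and (3.3) has dimension $3-\operatorname{rank}E_q$. For (4.1) one has

$$E_q(a',a)=c\,[\,Q(q,q)Q(a',a)-Q(a',q)Q(q,a)\,],\tag{4.2}$$

which has rank one on the cone and rank three off it.

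Conversely, suppose that $E_q$ has these ranks. Parametrize the complex cone by spinors, $q=\psi\otimes\psi'$. There $E$ is a matrix of polynomials of bidegree $(2,2)$ and has rank one. By unique factorization $E=s\,u\otimes v$, where $s$ is a polynomial and each of the covectors $u,v$ has coprime entries.

Complex conjugation fixes $E$ and exchanges the two degrees. Hence $u$ and $v$ can be taken real, of bidegrees $(k,k)$ and $(l,l)$. Both annihilate $q$, and the cone spans $V$, so neither is constant. Therefore $k=l=1$ and $s$ is constant. Off the cone this gives

$$E_q(a',a)=B(q,a')C(q,a)+g(q,q)D(a',a)$$

for real bilinear forms $B,C,D$, with $B(q,q)=\mu g(q,q)$ and $C(q,q)=\nu g(q,q)$.

Setting $a'=q$ gives $D=-\mu C$, and setting $a=q$ then gives $\nu B(q,a')=\mu C(a',q)$. If $\mu=0$, then $E_q$ never has rank three. So $\mu\ne0$, and hence $\nu\neq0$. We obtain (4.2) with $Q=C/\nu$ and $c=-\mu\nu$.

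A vector in the kernel of $Q$ would give plane waves off the cone, so $Q$ is non-degenerate. Finally, $(p\wedge a')\cdot(\kappa-R)(q\wedge a)$ vanishes for $p=q$. It is therefore totally antisymmetric, which means that $\kappa-R$ is a scalar. ∎

Since $\Lambda^2Q$ multiplies the exterior product by $\det Q$, and Poincaré duality has determinant $-1$, we have

$$R^\dagger R=\sigma,\qquad \det R=-\sigma^3,\qquad \sigma=c^2\det Q\ne0 .\tag{4.3}$$

With $\gamma=\sigma-\alpha^2$, the first equation reads

$$\kappa^\dagger\kappa=\alpha M+\gamma\eta .\tag{4.4}$$

Write $Q=g+b$ with $b$ antisymmetric, and let $\beta(a\wedge a')=b(a,a')$. The Pfaffian identity gives $\Lambda^2b=\beta^2-\mathrm{Pf}(b)\,\eta$, so that

$$M\equiv2c\,(\Lambda^2g+\beta^2)\pmod{\eta}.\tag{4.5}$$

The form $\Lambda^2g$ represents a multiple of the Hodge operator of $g$, which has no real eigenvalue, and $\beta^2$ has rank at most one. Consequently,

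$$\text{every non-trivial real combination of }M\text{ and }\eta\text{ has rank at least five.}\tag{4.6}$$

In particular, (4.4) determines $\alpha$ and $\gamma$ as analytic functions of $\kappa$.

The map $Q\mapsto R$ is an immersion between 16-dimensional manifolds, so the maps (4.1) form an open subset of the group $\{R:R^\dagger R=\text{scalar}\ne0\}$. The non-birefringent linear laws therefore form an analytic submanifold. Its tangent vectors are $a+(s+X)R$, with $a,s$ real and $X$ skew.

Suppose that such a vector has rank one. After multiplication on the right by $R^\dagger$, its symmetric part $\frac a2(R+R^\dagger)+\sigma s$ has rank at most two. By (4.6), $a=s=0$. But a skew map cannot have rank one. Hence, by Lemma 1, *every non-birefringent law is analytic.*

Now split $\Lambda_{\mathbb C}=\mathbb C^3\oplus\mathbb C^3$ into the two eigenspaces of the Hodge operator of $g$, and write $x=(x_1,x_2)$. Choose coordinates in which $-2\Lambda^2g$ is the standard scalar product $\langle\ ,\ \rangle$ on each summand. Then $\eta$ is a multiple of $\langle x_1,x_1\rangle-\langle x_2,x_2\rangle$. By (4.5), the complex span of $\eta$ and $M$ is that of

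$$g_k(x)=\langle x_k,x_k\rangle-\beta(x)^2\quad(k=1,2),\qquad \beta(x)=\langle b_1,x_1\rangle+\langle b_2,x_2\rangle .\tag{4.7}$$

The form $A$ comes from the terms of $\Lambda^2Q$ that are linear in $b$, which describe the adjoint action of $b\in\mathfrak{so}(g)$ on $\Lambda\cong\mathfrak{so}(g)$. Thus

$$A(x,y)=a_1\langle b_1,x_1\times y_1\rangle+a_2\langle b_2,x_2\times y_2\rangle,\qquad a_1a_2\ne0 .\tag{4.8}$$

Since $b$ is real, either $b=0$ and $A=0$, or else $b_1,b_2$ are both non-zero and $A$ has rank four.

Call $x\in\Lambda_{\mathbb C}$ *regular* if $\eta(x,x)=M(x,x)=0$ and the forms $\eta,M$ remain linearly independent on the subspace $\{y:\eta(x,y)=M(x,y)=0\}$.

**Lemma 3.** *Let $\kappa$ be non-birefringent, with $A\ne0$.*

*(i) Let $w$ be an antisymmetric form of rank at most two. If $w(x,y)A(x,y)=0$ whenever $\eta$ and $M$ vanish on the span of $x$ and $y$, then $w=0$.*

*(ii) The regular vectors span $\Lambda_{\mathbb C}$.*

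*Proof.* Take null vectors $\xi,\zeta\in\mathbb C^3$ with $\langle b_1,\xi\rangle=1$ and $\langle b_2,\zeta\rangle=-1$. The vectors of each kind span $\mathbb C^3$. Fix $\epsilon=\pm1$ with $a_1\ne\epsilon a_2$. Choose unit vectors $e\perp\xi$ and $e'\perp\zeta$, with signs such that $\xi\times e=i\xi$ and $\zeta\times e'=i\epsilon\zeta$. Put

$$x=(\xi,\zeta),\qquad y_\pm=\pm(e,e')+\big(1\mp\beta(e,e')\big)(\xi,0).$$

Then $\beta(x)=0$ and $\beta(y_\pm)=1$, so $g_1$ and $g_2$ vanish on the span of $x$ and $y_\pm$. Moreover, $A(x,y_\pm)=\pm i(a_1-\epsilon a_2)\ne0$.

(i) It follows that $w(x,y_\pm)=0$. Since $y_++y_-=2(\xi,0)$, we get $w((0,\zeta),(\xi,0))=0$ for all $\xi,\zeta$. Hence

$$w(x,y)=\langle c_1,x_1\times y_1\rangle+\langle c_2,x_2\times y_2\rangle$$

for some $c_1,c_2$. The equation $w(x,y_+)=0$ becomes $\langle c_1,\xi\rangle+\epsilon\langle c_2,\zeta\rangle=0$, so $c_1$ and $c_2$ vanish together. If neither vanished, $w$ would have rank four.

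(ii) The subspace attached to $x$ is $\{y_1\perp\xi,\ y_2\perp\zeta\}$. It contains $(\xi,0)$, where $(g_1,g_2)=(-1,-1)$, and $(e-\langle b_1,e\rangle\xi,0)$, where $(g_1,g_2)=(1,0)$. So $x$ is regular. The two equations that define the subspace are independent at $x$, so $x+\delta y_\pm$ is also regular for small $\delta$. The span of the regular vectors thus contains every $(\xi,0)$ and $(0,\zeta)$. ∎

## 5 Reduction to an almost-complex structure

Let $K$ satisfy (3.2), and put $J=(\kappa-\alpha)/\lambda$ and $\tau=\alpha+i\lambda$.

The maps $\alpha+\lambda J$ form an analytic submanifold of $\mathrm{End}\,\Lambda$. Its tangent vectors are $a+a'J+X$, where $XJ=-JX$. If such a vector has rank one, then its $J$-linear part $a+a'J$ has rank at most two and must vanish. But the kernel of $X$ is $J$-invariant, so $X$ has even rank. Lemma 1 therefore shows that $K$ is analytic.

Let $W\subset\Lambda_{\mathbb C}$ be the three-dimensional eigenspace of $\kappa$ for the eigenvalue $\tau$, so that $\Lambda_{\mathbb C}=W\oplus\overline W$. The $\Lambda_{\mathbb C}$-valued 1-form

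$$\omega=dK-\tau\,dF\tag{5.1}$$

on $U$ has kernel $W$ and image $\overline W$, and $d\omega=-d\tau\wedge dF$. On two vector fields $X,X'$ with values in $W$, this gives

$$\omega([X,X'])=(X\tau)\,X'-(X'\tau)\,X .\tag{5.2}$$

The left-hand side lies in $\overline W$ and the right-hand side in $W$, so both vanish. Taking $X$ and $X'$ independent shows that $d\tau$ annihilates $W$. This step is a complex analogue of Boillat's argument that multiple characteristic speeds are exceptional [16].

Now put $Z=K-\tau F$. Then $dZ=\omega-F\,d\tau$ also annihilates $W$. Let $\mathbb H$ be the upper half-plane, and define

$$\Phi=(\tau,Z):U\to\mathbb H\times\Lambda_{\mathbb C},\qquad \pi(\tau,Z)=-\frac{\operatorname{Im}Z}{\operatorname{Im}\tau}.\tag{5.3}$$

Since $\pi\circ\Phi$ is the identity, $\Phi$ is an embedding. Since $x-iJx\in W$, we have $d\Phi(Jx)=-i\,d\Phi(x)$. Thus $\Phi(U)$ has complex tangent spaces, and it is a complex submanifold of dimension three.

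Conversely, let $\mathcal Y\subset\mathbb H\times\Lambda_{\mathbb C}$ be a complex threefold that $\pi$ maps diffeomorphically onto $U$. On $\mathcal Y$, put $F=\pi(\tau,Z)$ and $K=Z+\tau F$, which is real. The form $dK-\tau\,dF=dZ+F\,d\tau$ vanishes on the three-dimensional space of $(0,1)$-vectors. Hence $\kappa$ has three-dimensional eigenspaces for $\tau$ and $\bar\tau$, which is (3.2). We have proved:

**Theorem 1.** *Every almost-complex law is analytic. The almost-complex laws on $U$ correspond bijectively to the complex threefolds $\mathcal Y\subset\mathbb H\times\Lambda_{\mathbb C}$ that $\pi$ maps diffeomorphically onto $U$, by way of*

$$F=-\frac{\operatorname{Im}Z}{\operatorname{Im}\tau},\qquad K=Z+\tau F,\qquad(\tau,Z)\in\mathcal Y .\tag{5.4}$$

*The structure $J$ is integrable on $U$, and $\tau=\alpha+i\lambda$ is holomorphic on $\mathcal Y$.*

The correspondence is of the same type as the Kerr theorem of twistor theory [17]. It has the following consequence for the condition of [2].

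**Corollary 1.** *If $\alpha$ is constant, and in particular if $\kappa^2=-\lambda^2$, then $\lambda$ is constant. If the law is also Lagrangian, then it is affine.*

*Proof.* A holomorphic function with constant real part is constant. Let $S$ be the second derivative of $K$. Differentiating $J^2=-1$ gives $S(x,Jy)=-JS(x,y)$. In the Lagrangian case $J$ is self-adjoint and $S(x,y)\cdot z$ is totally symmetric. Moving $J$ from one of its arguments to another then changes its sign. Three such moves return $J$ to its place, so $S=0$. ∎

## 6 Reduction to a light cone

Now let $K$ be non-birefringent. By Section 4, the quantities $K,\alpha,\gamma,\sigma$ and $R$ are analytic on $U$. Denote derivatives along constant vectors by subscripts, so that $K_x=\kappa x$. Equation (4.4) becomes

$$K_x\cdot K_y=\alpha M(x,y)+\gamma\,\eta(x,y).\tag{6.1}$$

We first find its integrability condition. Differentiating along $z$ gives

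$$K_{xz}\cdot Ry+K_{yz}\cdot Rx=\alpha_zM(x,y)+\gamma_z\eta(x,y),$$

which one solves as for Christoffel symbols. Put

$$T_{xy}=K_{xy}-\tfrac12(\alpha_xy+\alpha_yx),\qquad L_x=\alpha_xR+\sigma_x,$$
$$\ell_{xy}=L_xy+L_yx,\qquad m_{xy}=M(x,y)\nabla\alpha+\eta(x,y)\nabla\gamma .$$

Using $M=R+R^\dagger+2\alpha$, the solution is

$$2R^\dagger T_{xy}=\ell_{xy}-m_{xy}.\tag{6.2}$$

For symmetric scalar-valued forms $X,X'$, and for a symmetric $\Lambda$-valued form such as $T$, abbreviate

$$X\diamond X'=X(x,x)X'(y,y)+X(y,y)X'(x,x)-2X(x,y)X'(x,y),$$
$$[T]=T_{xx}\cdot T_{yy}-T_{xy}\cdot T_{xy}.$$

Products of differentials are symmetric: $du\,dv\,(x,y)=\frac12(u_xv_y+u_yv_x)$.

The operator $I\mapsto\partial_x\partial_yI(x,y)-\frac12\partial_x^2I(y,y)-\frac12\partial_y^2I(x,x)$ annihilates $M$ and $\eta$. Applied to (6.1), it gives

$$\begin{aligned}K_{xx}\cdot K_{yy}-K_{xy}\cdot K_{xy}={}&-\tfrac12\operatorname{Hess}\alpha\diamond M-\tfrac12\operatorname{Hess}\gamma\diamond\eta\\&+\alpha_x(x\cdot K_{yy}-y\cdot K_{xy})+\alpha_y(y\cdot K_{xx}-x\cdot K_{xy}).\end{aligned}$$

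In terms of $T$, this is

$$[T]=-\tfrac12\operatorname{Hess}\alpha\diamond M-\tfrac12\operatorname{Hess}\gamma\diamond\eta-\tfrac14\,d\alpha^2\diamond\eta .\tag{6.3}$$

On the other hand, (6.2) and $RR^\dagger=\sigma$ give

$$4\sigma[T]=[\ell]-\big((\ell-\tfrac12m)\cdot\nabla\alpha\big)\diamond M-\big((\ell-\tfrac12m)\cdot\nabla\gamma\big)\diamond\eta .\tag{6.4}$$

Here $[\ell]=4(L_xx\cdot L_yy-L_xy\cdot L_yx)-(L_xy-L_yx)^2$. Put $w=d\alpha\wedge d\sigma=d\alpha\wedge d\gamma$. We expand, using $R^\dagger R=\sigma$ and $2Rx\cdot y=(M-2\alpha\eta+A)(x,y)$, and find

$$L_xx\cdot L_yy-L_xy\cdot L_yx=w(x,y)A(x,y),$$
$$(L_xy-L_yx)^2=w(x,y)A(x,y)+\sigma\,d\alpha^2\diamond\eta+d\sigma\,d\alpha\diamond M+d\sigma\,d\gamma\diamond\eta .$$

Comparing (6.3) with (6.4) yields the integrability condition

$$3\,w(x,y)A(x,y)+B_\alpha\diamond M+B_\gamma\diamond\eta=0,\tag{6.5}$$

where, for any function $u$,

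$$B_u=2\sigma\operatorname{Hess}u-d\sigma\,du-(\ell-\tfrac12m)\cdot\nabla u .$$

Since (6.5) is polynomial in $x$ and $y$, it holds for complex vectors too.

Suppose from now on that $K$ is not Lagrangian, and consider the open set where $A\ne0$. The last two terms of (6.5) vanish whenever $\eta$ and $M$ vanish on the span of $x$ and $y$. By Lemma 3(i), $w=0$.

Next let $x$ be regular, and let $y$ satisfy $\eta(x,y)=M(x,y)=0$. Then (6.5) reads

$$B_\alpha(x,x)M(y,y)+B_\gamma(x,x)\eta(y,y)=0,$$

so that $B_\alpha(x,x)=B_\gamma(x,x)=0$.

If $\alpha$ is not constant, then $w=0$ means that $\gamma=h(\alpha)$ near some point where $d\alpha\ne0$. There one has $B_\gamma=h'B_\alpha+2\sigma h''d\alpha^2$. Hence $h''\alpha_x^2=0$ for all regular $x$, and Lemma 3(ii) gives $h''=0$. By analyticity, on all of $U$,

$$\text{either }\alpha\text{ is constant, or }\gamma=p-s\alpha\text{ with real constants }p,s.\tag{6.6}$$

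It remains to integrate. If $\alpha$ is constant, then $R^\dagger R=\sigma$ says that $F\mapsto K-\alpha F$ is conformal, so it is a Möbius transformation.

Otherwise, let $t_1,t_2$ be the roots of $t^2-st+p$, and put $Z_k=K-t_kF$. Then $\sigma=(\alpha-t_1)(\alpha-t_2)$, so $\alpha\ne t_k$, and (6.1) becomes

$$dZ_k\cdot dZ_k=(\alpha-t_k)\,G,\qquad G=M-s\eta .\tag{6.7}$$

By (4.6), $G$ has rank at least five.

*Distinct roots.* If $G$ were degenerate, both maps $\kappa-t_k$ would be singular. Their kernels would give two independent vectors in the kernel of $G$, which is impossible. So the holomorphic extensions of $Z_1$ and $Z_2$ are locally invertible. By (6.7), $Z_1\circ Z_2^{-1}$ is conformal, so it is a Möbius transformation.

*A double root $t$.* Put $Z=K-tF$ and $r=\alpha-t$. By (4.3), $R/r$ is orthogonal with determinant $-1$, so $dZ=R+r$ is singular. By (6.7), $dZ$ has rank five, and the image of $Z$ is locally a non-degenerate hypersurface $\mathcal S\subset\Lambda$, with unit normal $n$.

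If $Re=-re$, then $R^\dagger e=-re$, so the kernel of $dZ$ is orthogonal to its image. The fibres of $Z$ are thus straight segments in the direction $n(Z)$. We may write $F=\varphi(Z)+\rho\,n(Z)$, where $\varphi$ is tangent to $\mathcal S$ and $(Z,\rho)$ are local coordinates. As quadratic forms,

$$G=2\,dZ\cdot dF=2\,(dZ\cdot d\varphi+\rho\,dZ\cdot dn).$$

By (6.7), this is proportional to $dZ\cdot dZ$ for all $\rho$ in an interval. Therefore $\varphi$ is a conformal Killing field of $\mathcal S$, and $\mathcal S$ is totally umbilic. A non-degenerate totally umbilic hypersurface is part of a hyperplane or a pseudo-sphere [18, Ch. 4].

This proves the first half of our second result, in which $K-\infty F$ is to be read as $F$.

**Theorem 2.** *Every non-birefringent law is analytic. If it is not Lagrangian, then near each point it has one of the following forms.*

*(a) There are distinct constants $t_1\in\mathbb C$ and $t_2\in\mathbb C\cup\{\infty\}$, either both in $\mathbb R\cup\{\infty\}$ or complex conjugate, and a Möbius transformation $C$, such that*

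$$K-t_1F=C(K-t_2F).\tag{6.8}$$

*(b) There are a real constant $t$, a non-degenerate hyperplane or pseudo-sphere $\mathcal S\subset\Lambda$, and a conformal Killing field $\varphi$ on $\mathcal S$, such that*

$$F=\varphi(Z)+\rho\,n(Z),\qquad K=Z+tF\qquad(Z\in\mathcal S,\ \rho\in\mathbb R).\tag{6.9}$$

*Conversely, a law of either form that is non-birefringent at one point is non-birefringent in a neighbourhood of that point.*

To see the converse, note that either form gives a non-trivial linear relation among $\kappa^\dagger\kappa$, $M$ and $\eta$, with continuous coefficients. By (4.6), the coefficient of $\kappa^\dagger\kappa$ is non-zero at the given point. Hence (4.4) holds nearby, and $R^\dagger R$ is a non-zero scalar there. The maps (4.1) are open in that group, so Lemma 2 applies.

## 7 Almost-complex and non-birefringent nonlinear laws

We begin with examples of Theorem 1. A linear law is a plane $\{\tau_0\}\times\overline W$ with $W\cap\overline W=0$. For fixed $\tau_0$, these planes have the 18 real parameters found in [2].

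Fix a Lorentzian $*$, and let $\Lambda_\pm$ be its eigenspaces for $\pm i$. For arbitrary holomorphic germs $h_0:\Lambda_-\to\mathbb C$ and $h:\Lambda_-\to\Lambda_+$ that vanish to second order at $0$, the threefold

$$\tau=i+h_0(z),\qquad Z=z+h(z)\qquad(z\in\Lambda_-)\tag{7.1}$$

defines an almost-complex law with $K=*F+O(|F|^2)$. By Theorem 1, every such law has this form near $F=0$. It satisfies $\kappa^2=-1$ exactly when $h_0=0$.

If $f$ is holomorphic with a simple zero at $i$, the threefold $\{Z\in\Lambda_-,\ Z\cdot Z=f(\tau)\}$ gives the Lorentz-invariant law

$$K=\alpha F+\lambda*F,\qquad -2\lambda^2(F\cdot F+iF\cdot*F)=f(\alpha+i\lambda).\tag{7.2}$$

The Born–Infeld Lagrangian is $\sqrt\Delta/k$, with $\Delta=1+kF\cdot*F-\frac14k^2(F\cdot F)^2$. Its gradient is $\alpha F+\lambda*F$ with $\tau=(i-\frac12kF\cdot F)/\sqrt\Delta$. This satisfies (7.2) for the quadric $ik\,Z\cdot Z=2(1+\tau^2)$.

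Turning to Theorem 2, regard $F$ as an antisymmetric $4\times4$ matrix, and let $\theta$ be a constant real bivector. Consider

$$H=*\widehat F,\qquad \widehat F=(1+F\theta)^{-1}F=(F^{-1}+\theta)^{-1}.\tag{7.3}$$

The map $F\mapsto\widehat F$ is the Seiberg–Witten map for constant fields [19]. Matrix inversion is the inversion of Section 2 followed by a similarity, so these maps are precisely the special conformal transformations of $\Lambda$.

One has $d\widehat F=P\,dF\,P^{T}$ with $P=(1+F\theta)^{-1}$. Hence $\kappa$ has the form (4.1), with $\alpha=0$ and $Q(a',a)=g_0(a',Pa)$, where $g_0$ is the metric of $*$. For small $F$, the law (7.3) therefore propagates both polarizations on the single cone

$$g_0\big(q,(1+F\theta)^{-1}q\big)=0 .\tag{7.4}$$

If it were Lagrangian, then $\kappa^2=\kappa^\dagger\kappa$ would be a negative scalar near $F=0$, and Corollary 1 would make it affine. This happens only for $\theta=0$.

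**Corollary 2.** *Near $F=0$, the non-Lagrangian non-birefringent laws with $K(F)=*F+o(|F|)$ are exactly those given by*

$$H'=*\big[(1+F'\theta)^{-1}F'\big],\qquad F'=F\cos\vartheta+H\sin\vartheta,\quad H'=H\cos\vartheta-F\sin\vartheta,$$

*with a bivector $\theta\neq0$ and an angle $\vartheta$.*

*Proof.* At $F=0$ one has $\alpha=0$ and $\sigma=-1$. By (6.6), either $\alpha\equiv0$ or $t_1t_2=-1$, and in the latter case the roots are real and distinct. So (6.8) holds with $t_1=\tan\vartheta$ and $t_2=-\cot\vartheta$. Thus $H'$ is a Möbius function of $F'$ that vanishes at $0$ and has differential $*$ there. It is therefore $*$ composed with a special conformal transformation. Conversely, duality rotations preserve the plane waves (3.3) and the property of being Lagrangian. ∎

Case (b) of Theorem 2 also occurs. Take a linear law as in Lemma 2 with $\det Q>0$, for instance with $g=\operatorname{diag}(-1,1,1,1)$ and $b_{01}=-b_{10}=2$ as the only components of $b$. It satisfies (6.7) with the double root $t=\alpha-\sqrt\sigma$, so it has the form (6.9) with $\mathcal S$ a hyperplane. Adding a quadratic conformal Killing field to $\varphi$ gives a nonlinear law with the same differential at $0$.

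## 8 Discussion

The two classes of laws meet exactly in the Lagrangian non-birefringent ones. Indeed, if $A=0$ in Lemma 2, then $b=0$ and $R$ is a multiple of a Hodge operator, so (3.2) holds. Conversely, if a non-birefringent $\kappa$ satisfies (3.2), then $R^\dagger=\sigma R^{-1}$ is a combination of $R$ and $1$. Since $R+R^\dagger$ is not a scalar, $R$ must be self-adjoint.

Without a Lagrangian, the two conditions behave very differently. Closure leaves four holomorphic functions free, whereas a light cone leaves only the finite-dimensional families of Theorem 2.

The laws (7.3) show that the uniqueness of Born–Infeld theory needs some hypothesis beyond a Maxwellian limit and the absence of birefringence. Lorentz invariance is enough. If $K=uF+v*F$, with $u$ and $v$ functions of $F\cdot F$ and $F\cdot*F$, then $A$ has rank at most two, and (4.8) forces $A=0$. For such laws, the Lagrangian that is assumed in [8, 9] is therefore a consequence of non-birefringence.

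Our results have three limitations. First, we have not listed the Lagrangian non-birefringent laws, beyond placing them among the threefolds of Theorem 1. Second, our definition requires two polarizations in every null direction, so it excludes laws whose single cone carries only one. Third, we have not examined the energy balance or the nonlinear initial-value problem for the new laws, both of which may be affected by their skewon part.
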